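\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[paper=a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ds}{\widetilde{d\sigma}}
\newcommand{\om}{\widehat{\omega_\la}}
\newcommand{\p}{\mathfrak{p}}

\numberwithin{equation}{section}

\begin{document}
\title{Discrete spherical averages over sparse sets in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a set of squarefree sums of three squares. We show that the maximal operator
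\[
\sup_{\la\in\Lambda}\frac{1}{r(\la)}\Big|\sum_{|x|^2=\la}f(y-x)\Big|
\]
is bounded on $\ell^p(\Z^3)$ for all $p>1$ if and only if $\Lambda$ meets $q^{o(1)}$ residue classes modulo $q$ and the Euclidean maximal operator with the same radii is bounded for all $p>1$. For lacunary sets meeting $O(q^\kappa)$ classes, $\kappa<1$, we obtain the sharp range $p>1+\kappa$ and a pointwise ergodic theorem. The main step is a Magyar--Stein--Wainger approximation formula in three dimensions. In two dimensions no infinite set of radii gives a bounded operator for any finite $p$.
\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ on $\Z^n$ and a set $\Lambda$ of positive integers which are sums of $n$ squares, put
\[
A_\la f(y)=\frac{1}{r(\la)}\sum_{|x|^2=\la}f(y-x),\qquad A_*f=\sup_{\la\in\Lambda}|A_\la f|,
\]
where $r(\la)$ is the number of terms in the sum. Magyar, Stein and Wainger \cite{MSW} proved that for $n\geq5$ and $\Lambda=\mathbb N$ the operator $A_*$ is bounded on $\ell^p$ exactly when $p>n/(n-2)$.

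Over $\R^n$ the effect of thinning out the radii is understood in every dimension $n\geq 2$. The range is $p>n/(n-1)$ for all radii \cite{Stein,Bou} and $p>1$ for lacunary radii \cite{Cal}. In general, let $\kappa_\infty$ be the infimum of those $\gamma\geq0$ for which $\{\la^{1/2}:\la\in\Lambda\}\cap[R,2R]$ can be covered by $O(\delta^{-\gamma})$ intervals of length $\delta R$, uniformly in $R\geq1$ and $0<\delta<1$. Seeger, Wainger and Wright \cite{SWW} showed that the Euclidean maximal operator with these radii is bounded for $p>1+\kappa_\infty/(n-1)$ and unbounded for $p<1+\kappa_\infty/(n-1)$.

The discrete question was raised by Hughes \cite{Hu1}. An example of Zienkiewicz (see \cite{CH}) shows that no rate of growth ensures boundedness for all $p>1$. Cook \cite{Cook} found that this full range does hold for $\Lambda=\{2^l!\}$ when $n\geq5$. Further factorial sequences are treated in \cite{KLM,LLLS}, and general lacunary sequences in \cite{KLM,AM}, the latter including $n=4$. A conjectural range for $n\geq5$ is proposed in \cite{Hu2}.

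The positive results in these papers depend on an approximation to
\[
\om(\xi)=\frac1{r(\la)}\sum_{|x|^2=\la}e(x\cdot\xi),\qquad e(z)=e^{2\pi iz},
\]
which is uniform in $\xi$. The circle method with Kloosterman's refinement gives the error $O(\la^{(3-n)/4+\eps})$ \cite{Mag07}, and this says nothing when $n=3$. Duke's equidistribution theorem \cite{Duke} and its variants do apply when $n=3$, but they concern frequencies very close to rationals of small denominator. The three-dimensional maximal theorems of \cite{ILMS} are for surfaces defined by nonintegral powers.

In this paper we treat the sphere in $\Z^3$. Let $\cN$ be the set of squarefree positive integers $\la\not\equiv7\pmod 8$, that is, the squarefree sums of three squares. For $\Lambda\subset\cN$ let $N(q)$ be the number of residue classes modulo $q$ which meet $\Lambda$, and set
\[
\kappa=\limsup_{q\to\infty}\frac{\log N(q)}{\log q}.
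\]
Both $\kappa$ and $\kappa_\infty$ lie in $[0,1]$.

\begin{thm}\label{thm1}
Let $n=3$ and let $\Lambda\subset\cN$ be infinite. Then $A_*$ is bounded on $\ell^p(\Z^3)$ for all $p>1$ if and only if $\kappa=\kappa_\infty=0$. More precisely:
\begin{enumerate}
\item[(i)] if $\kappa<1$, then $A_*$ is bounded on $\ell^p$ for $p>1+\max(\kappa,\kappa_\infty/2)$;
\item[(ii)] $A_*$ is unbounded on $\ell^p$ for $1\leq p<1+\max(\kappa/2,\kappa_\infty/2)$;
\item[(iii)] each value $\kappa\in(0,1)$ is attained by a lacunary set $\Lambda$ for which $A_*$ is unbounded on $\ell^p$ whenever $1\leq p<1+\kappa$.
\end{enumerate}
\end{thm}

For example, a lacunary sequence of primes $\la_l\equiv1\pmod{2^l!}$, $l\geq2$, has $\kappa=\kappa_\infty=0$. This gives Cook's theorem in three dimensions. Three is the lowest dimension in which such a result can hold, as we show in the last section.

One input is a recent preprint, namely the theorem that Dirichlet $L$-functions have no zeros in $\operatorname{Re}s>7/8$ (\cite{OAI}; see also \cite[Corollary 14.1]{Liu}). It is used only in Lemma \ref{regular}, to show that every large $\la\in\cN$ is \emph{regular} in the sense of \eqref{reg}. Without it all our results hold for regular $\la$, and that lemma shows by classical means that this excludes only $X^{o(1)}$ elements of $\cN$ up to $X$.

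\section{Outline}

Until the last section $n=3$ and $\la\in\cN$. We write $Z_q=\Z/q\Z$, $U_q=Z_q^*$, $\p$ for a prime, $\tau$ for the divisor function and $\E$ for an average. Finite groups carry normalized counting measure. The number $\eps>0$ is arbitrarily small, and implied constants may depend on it.

Let $\Sigma_\la(q)\subset Z_q^3$ consist of the classes which lift to a solution of $|x|^2=\la$ in the $\p$-adic integers for each $\p\mid q$. It is the product of the sets $\Sigma_\la(\p^j)$ with $\p^j\,\|\,q$. Since $\la$ is squarefree, Hensel's lemma describes these. For odd $\p$ they are the solutions of $|x|^2\equiv\la\pmod{\p^j}$ with $\p\nmid x$. For $\p=2$ and $j\geq2$ they are the solutions of $|x|^2\equiv\la\pmod{2^{j+1}}$. In particular $|\Sigma_\la(\p^j)|\asymp\p^{2j}$, and $\Sigma_\la(q)$ depends only on $\la$ modulo $8q$. For $\bfb\in\Z^3$ with $(\bfb,q)=1$ define
\[
F_\la(\bfb/q)=\E_{x\in\Sigma_\la(q)}\,e(\bfb\cdot x/q),\qquad B_q=\sup_{\la\in\cN}\ \max_{(\bfb,q)=1}|F_\la(\bfb/q)|.
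\]

\begin{lemma}\label{local}
We have $B_q\lesssim q^{-1/2+\eps}$, $\ \sum_{Q\leq q<2Q}B_q^2\lesssim Q^{-1+\eps}$ and $\sum_{q\leq Q}B_q\lesssim Q^\eps$.
\end{lemma}

\begin{proof}
Let $q=\p^j$ be odd. Detect the congruence $|x|^2\equiv\la$ with the characters $e(a\,\cdot/q)$ and evaluate the Gauss sums. Only $a\in U_q$ contribute, because $(\bfb,q)=1$, and we get
\[
\Big|\sum_{|x|^2\equiv\la}e(\bfb\cdot x/q)\Big|=q^{1/2}\Big|\sum_{a\in U_q}\Big(\frac aq\Big)e\Big(\frac{a\la+(4a)^{-1}|\bfb|^2}{q}\Big)\Big|.
\]
By the classical bounds for Sali\'e and Kloosterman sums \cite[Chapter 12]{IK}, the last sum is $O(\p^{1/2})$ if $j=1$, and is $O(\tau(q)q^{1/2}(\la,q)^{1/2})$ if $j\geq2$. As $(\la,q)\leq\p$, both cases give $B_{\p^j}\lesssim j\p^{-(j+1)/2}$. For $\p=2$ the same bound follows by detecting the congruence modulo $2^{j+1}$: the three-dimensional Gauss sums vanish when $4\mid a$ and are $O(2^{3j/2})$ otherwise.

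By multiplicativity $B_q^2\lesssim q^{-1+\eps}/\operatorname{rad}(q)$. The series $\sum_q q^{-\eps}/\operatorname{rad}(q)$ has a convergent Euler product. This gives the second bound, and the third follows by Cauchy--Schwarz.
\end{proof}

Fix a smooth even function $\zeta$ with $1_{[-1/10,1/10]^3}\leq\zeta\leq1_{[-1/5,1/5]^3}$. Let $\ds(\eta)=\sin(2\pi|\eta|)/(2\pi|\eta|)$, the Fourier transform of normalized measure on the unit sphere. For $h\geq0$ put $I_h=[2^h,2^{h+1})$, $W_h=2^{(h+4)^{3/2}}$ and
\[
M_{\la,h}(\xi)=\sum_{q\in I_h}\ \sum_{\substack{\bfb\in\Z^3\\(\bfb,q)=1}}F_\la(\bfb/q)\,\zeta(W_h(\xi-\bfb/q))\,\ds(\la^{1/2}(\xi-\bfb/q)).
\]
The terms of this sum have disjoint supports, since $W_h\geq4^{h+4}$. Our approximation formula is the following.

\begin{thm}\label{thm2}
Uniformly in $\la\in\cN$ and $\xi\in\R^3$,
\[
\om(\xi)=\sum_{h=0}^\infty M_{\la,h}(\xi)+E_\la(\xi),\qquad |E_\la(\xi)|\lesssim\exp\big(-\tfrac1{10}(\log\la)^{1/5}\big).
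\]
\end{thm}

To treat the main terms, let $\widehat f(\xi)=\sum_xf(x)e(x\cdot\xi)$, with inverse transform $\mathscr F^{-1}$. For $q\in I_h$ define
\[
k_{q,\la}(x)=\sum_{\substack{\bfb\in Z_q^3\\(\bfb,q)=1}}F_\la(\bfb/q)e(-\bfb\cdot x/q),\qquad
\phi(x)=\int_{\R^3}\zeta(W_h\eta)e(-x\cdot\eta)\,d\eta,\qquad K_{q,\la}=k_{q,\la}\,\phi .
\]
As in \cite{MSW,Cook}, the part of $M_{\la,h}$ with denominator $q$ factors as
\[
\widehat{K_{q,\la}}(\xi)\sum_{\bfb\in\Z^3}\zeta(q(\xi-\bfb/q))\,\ds(\la^{1/2}(\xi-\bfb/q)).
\]
The sampling principle \cite[Corollary 2.1]{MSW} bounds the maximal operator of the second factor by its Euclidean counterpart, uniformly in $q$. By \cite{SWW} it is therefore bounded for $p>1+\kappa_\infty/2$. Let $\Lambda_q\subset\Lambda$ represent the classes of $\Lambda$ modulo $8q$, so that $|\Lambda_q|\lesssim q^{\kappa+\eps}$. For such $p$ we obtain
\begin{equation}\label{sample}
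\big\|\sup_{\la\in\Lambda}|\mathscr F^{-1}(M_{\la,h}\widehat f)|\big\|_{\ell^p}\lesssim
\mathcal S_{h,p}(f):=\sum_{q\in I_h}\Big(\sum_{\la\in\Lambda_q}\|K_{q,\la}*f\|_{\ell^p}^p\Big)^{1/p}.
\end{equation}
We shall prove, for every integer $r\geq2$ and $r'=r/(r-1)$, that
\begin{align}
\mathcal S_{h,r'}(f)&\lesssim_r 2^{h(\kappa+6/r)}\|f\|_{\ell^{r'}},\label{near1}\\
\mathcal S_{h,2}(f)&\lesssim 2^{h((\kappa-1)/2+\eps)}\|f\|_{\ell^2}.\label{at2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm1}(i), given these results]
The quantity $\mathcal S_{h,p}(f)$ is the $\ell^1(\ell^p)$ norm of a linear function of $f$. Interpolating \eqref{near1} and \eqref{at2} with $r$ large gives
\begin{equation}\label{interp}
\mathcal S_{h,p}(f)\lesssim2^{h((1+\kappa-p)/p+\eps)}\|f\|_{\ell^p},\qquad 1<p\leq2.
\end{equation}
Put $p_0=1+\max(\kappa,\kappa_\infty/2)<2$. For $p_0<p\leq2$ the bounds \eqref{sample} are then summable in $h$. In particular the multipliers $E_\la$, $\la\in\Lambda$, are uniformly bounded on these $\ell^p$. Interpolating with Theorem \ref{thm2}, we find that $E_\la$ has norm $O(\exp(-c_p(\log\la)^{1/5}))$ on $\ell^p$ for $p_0<p\leq2$, with $c_p>0$.

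Gallagher's larger sieve \cite{Gal} gives
\[
|\Lambda\cap[1,X]|\leq\Big(\sum_{\p\leq Y}\log\p\Big)\Big(\sum_{\p\leq Y}\frac{\log\p}{N(\p)}-\log X\Big)^{-1}
\]
whenever the last factor is positive. Since $\kappa<1$, we may take $Y$ to be a power of $\log X$, and so
\begin{equation}\label{count}
|\Lambda\cap[1,X]|\lesssim(\log X)^{O(1)}.
\end{equation}
The norms of the $E_\la$ are therefore summable over $\Lambda$. This proves (i) for $p\leq2$, and interpolation with $\ell^\infty$ gives the rest.
\end{proof}

Section 3 proves \eqref{near1}. Section 4 proves \eqref{at2} and begins the proof of Theorem \ref{thm2}, which is completed in Section 5. Parts (ii) and (iii) of Theorem \ref{thm1} are proved in Section 6.

\section{$\ell^{1+\eps}$-estimates}

Each $K_{q,\la}$ has $\ell^1$ norm $O(q^\eps)$, so the triangle inequality in $q$ would lose a factor $2^h$. The next lemma removes this loss. It implies \eqref{near1}, since $|\Lambda_q|\lesssim q^{\kappa+1/r}$. High moments of sums of periodic functions are used for related purposes in \cite{IW,KLM}.

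\begin{lemma}\label{moments}
Let $r\geq2$ be an integer and $p=r'$. For any choice of $\la_q\in\cN$,
\[
\sum_{q\in I_h}\|K_{q,\la_q}*f\|_{\ell^p}\lesssim_r2^{5h/r}\|f\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
Put $Q=2^{h+1}$. We may assume $W_h\geq Q^r$, as this omits only $O_r(1)$ values of $h$.

Let $T_{q,\la}$ be convolution with $k_{q,\la}$ on $Z_q^3$. Its norm on $L^2$ is at most $B_q$, and $T_{dd',\la}=T_{d,\la}\otimes T_{d',\la}$ when $(d,d')=1$. For a prime power it is a difference of two averaging operators. Hence its norm on $L^\infty$ is at most $\tau(q)$ in general.

Suppose that $|g_q|\leq1$ on $Z_q^3$, and put $G_q=|T_{q,\la_q}g_q|$. We claim that
\begin{equation}\label{mom}
\sum_{q_1,\dots,q_r\leq Q}\E_x\,G_{q_1}(x)\cdots G_{q_r}(x)\lesssim_r Q^\eps,
\end{equation}
where each average is over a period. Fix $q_1,\dots,q_{r-1}$. Write $q_r=dd'$, where $d$ is composed of primes dividing $q_1\cdots q_{r-1}$ and $d'$ is coprime to this product. Only the last factor depends on $x$ modulo $d'$. For fixed $x$ modulo $d$ its average over $x$ modulo $d'$ is at most $\tau(d)B_{d'}$. The number of possible $d\leq Q$ is at most $Q^{\eps}\prod_{\p\mid q_1\cdots q_{r-1}}(1-\p^{-\eps})^{-1}\lesssim_rQ^{2\eps}$. So by Lemma \ref{local} the sum over $q_r$ costs a factor $Q^{O(\eps)}$, and \eqref{mom} follows by induction.

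Define $\psi$ in the same way as $\phi$, with $W_h/2$ in place of $W_h$. Then $\phi=\phi*\psi$ on $\R^3$, so
\[
K_{q,\la_q}*f(x)=\int_{\R^3}\phi(x-u)f_{q,u}(x)\,du,\qquad f_{q,u}(x)=\sum_yk_{q,\la_q}(x-y)\psi(u-y)f(y).
\]
The function $f_{q,u}$ has period $q$. Any $G\geq0$ on $\Z^3$ with period at most $W_h$ satisfies
\begin{equation}\label{per}
\sum_x\big(|\phi(x-u)|+|\psi(x-u)|\big)G(x)\lesssim\E\,G .
\end{equation}
H\"older's inequality, \eqref{per} and the bound $\|\cdot\|_{L^p(Z_q^3)}\leq q^{3/r}\|\cdot\|_{L^1(Z_q^3)}$ give
\[
\sum_{q\in I_h}\|K_{q,\la_q}*f\|_{\ell^p}\lesssim Q^{1/r}\Big(\sum_{q\in I_h}\int\|f_{q,u}\|_{L^p}^p\,du\Big)^{1/p}
\leq Q^{4/r}\Big(\int\Big(\sum_{q\in I_h}\|f_{q,u}\|_{L^1}\Big)^pdu\Big)^{1/p}.
\]
For fixed $u$ choose $|g_q|\leq1$ with $\|f_{q,u}\|_{L^1}=\E\,f_{q,u}g_q$. The kernels $k_{q,\la}$ are even. So H\"older's inequality, \eqref{per} and \eqref{mom} give
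\[
\sum_{q\in I_h}\|f_{q,u}\|_{L^1}\leq\sum_y|\psi(u-y)||f(y)|\sum_{q\in I_h}G_q(y)\lesssim_r Q^\eps\Big(\sum_y|\psi(u-y)||f(y)|^p\Big)^{1/p}.
\]
Integration in $u$ finishes the proof.
\end{proof}

\section{$\ell^2$-estimates}

The estimate \eqref{at2} is immediate. For $q\in I_h$ the multipliers $\widehat{K_{q,\la}}$ are bounded by $B_q$, and are supported in sets $\Omega_q$ which are disjoint and independent of $\la$. Thus
\[
\mathcal S_{h,2}(f)\leq\sum_{q\in I_h}|\Lambda_q|^{1/2}B_q\|\widehat f\|_{L^2(\Omega_q)}\leq\Big(\sum_{q\in I_h}|\Lambda_q|B_q^2\Big)^{1/2}\|f\|_{\ell^2},
\]
and Lemma \ref{local} applies.

The remaining $\ell^2$-estimate is Theorem \ref{thm2}. The tools prepared in this section are a version of Linnik's ergodic method \cite{Lin,EMV} in which many primes are used at once. Put
\[
S=\{x\in\Z^3:|x|^2=\la\},\qquad R=\la^{1/2},\qquad L=(\log\la)^{1/5},\qquad P=e^L.
\]
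Note that $\exp(O(L^4))=\la^{o(1)}$. An odd prime is \emph{split} if $-\la$ is a nonzero square modulo it. Let $\cP$ be the set of split primes in $[P,2P]$. We call $\la$ \emph{regular} if
\begin{equation}\label{reg}
|\cP|\geq P/(4L)\qquad\text{and}\qquad r(\la)\geq R/P.
\end{equation}

\begin{lemma}\label{regular}
Every sufficiently large $\la\in\cN$ is regular. Independently of \cite{OAI}, at most $X^{o(1)}$ elements of $\cN\cap[X,2X]$ fail to be regular.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\mathbb Q(\sqrt{-\la})$, which is primitive of conductor $\la$ or $4\la$. The formulas of Gauss and Dirichlet give $r(\la)\asymp R\,L(1,\chi)$. If $L(s,\chi)\neq0$ for $\operatorname{Re}s>7/8$, then $L(1,\chi)\gtrsim1/\log\la$, and the explicit formula gives $\sum_{\p\leq Y}\chi(\p)\log\p\lesssim Y^{7/8}\log^2(\la Y)$; see \cite[Chapter 5]{IK}. This proves the first claim.

For the second, the Landau--Page theorem gives $L(1,\chi)\gtrsim1/\log X$ with at most one exception. On $[X,2X]$ the number $P$ varies by a factor $1+o(1)$, so we use its value at $X$. Let $J\sim P/L$ be the number of primes in $[P,2P]$. If the first condition in \eqref{reg} fails, then $|\sum_{P\leq\p\leq2P}\chi(\p)|\geq J/3$. Apply the large sieve \cite[Chapter 7]{IK} to the $j$th power of this sum, with $j=\lceil2L^4\rceil$. The number of such $\chi$ is $\lesssim(2P)^jj!\,J^j(J/3)^{-2j}=\exp(O(L^4\log L))$.
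\end{proof}

In this section and the next, $\la$ is large and regular. Densities are taken relative to $S$. The following is a form of Linnik's basic lemma.

\begin{lemma}\label{linnik}
If $m\leq\la^{1/8}$ is coprime to $2\la$ and $G:Z_m^3\to[0,\infty)$, then
\begin{equation}\label{transfer}
\E_{x\in S}\,G(x)\leq\frac{P^2}{m}\Big(\sum_{x\in\Sigma_\la(m)}G(x)^2\Big)^{1/2}.
\end{equation}
Moreover, a nonzero complex polynomial in $x_1,x_2$ of degree at most $P^4$ vanishes on a subset of $S$ of density at most $\la^{-1/20}$.
\end{lemma}

\begin{proof}
We use a consequence of the Venkov--Pall formula, which is recorded in \cite[Section 2.2]{BRS}. If $|t|<s$ and $(s,t)$ is not divisible by the square of an odd prime, then at most $24\tau(s^2-t^2)$ pairs of vectors in $\Z^3$ have both squared lengths equal to $s$ and inner product $t$.

Let $x\neq\pm x'$ be points of $S$ which are congruent modulo $m$. The vectors $u=(x-x')/m$ and $v=x+x'$ are orthogonal. Their squared lengths are $a$ and $b=4\la-m^2a$ for some $0<a<4\la/m^2$. The pair $v\pm u$ has $s=a+b$ and $t=b-a$, and $(s,t)$ divides $8\la$. So each $a$ arises from $O(\tau(a)\tau(b))$ pairs $(x,x')$.

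Shiu's theorem \cite{Shiu} bounds the sum of $\tau(b)^2$ over $b\leq4\la$ in a reduced class modulo $m^2$ by $O(\la\log^3\la/\varphi(m^2))$. By Cauchy--Schwarz there are $O(\la m^{-2}\log^4\la)$ congruent pairs, and this bound also covers the $O(\la^{1/2+\eps})$ pairs with $x=\pm x'$. Now \eqref{transfer} follows from Cauchy--Schwarz and \eqref{reg}.

For the last claim, vanishing at given integer points is a rational linear condition on the coefficients. So we may assume that the coefficients are integers with no common factor. Take a prime $m\nmid2\la$ in $[\la^{1/8}/2,\la^{1/8}]$. The polynomial has at most $P^4m$ zeros in $Z_m^2$, hence at most $2P^4m$ zeros in $\Sigma_\la(m)$. Apply \eqref{transfer}.
\end{proof}

Let $\cH$ be the ring of Hurwitz quaternions, and identify its pure elements with $\Z^3$. It has $24$ units, its left ideals are principal, and $\cH/\p\cH\cong M_2(Z_\p)$ for odd $\p$. A nonzero quaternion $\alpha$ defines the rotation $\rho_\alpha x=\alpha x\alpha^{-1}$. If $\alpha\in\cH$, the matrix $|\alpha|^2\rho_\alpha$ is integral.

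Fix a square root of $-\la$ modulo each split prime. We write $s$ for any integer which reduces to these roots at the primes in use. For a squarefree product $a$ of split primes and $|x|^2\equiv\la\pmod a$, set
\[
\cG_a(x)=\{\alpha\in\cH:\ |\alpha|^2=a,\ x+s\in\cH\alpha\}.
\]
Modulo each $\p\mid a$ the element $x+s$ is a matrix of rank one. So the left ideal $\cH a+\cH(x+s)$ has norm $a$, and $\cG_a(x)$ is the set of its $24$ generators. This set depends only on $x$ modulo $a$.

\begin{lemma}\label{invariance}
If $x$ is uniform in $S$ and $\alpha$ is uniform in $\cG_a(x)$, then $\rho_\alpha x$ is uniform in $S$. If $\p\nmid a$ is split, $x\in S$ and $\gamma\in\cG_\p(x)$, then $\cG_{a\p}(x)=\cG_a(\rho_\gamma x)\gamma$.
\end{lemma}

\begin{proof}
If $x+s=\mu\alpha$, then $\rho_\alpha x+s=\alpha\mu\in\cH$, and so $\rho_\alpha x\in S$. Conjugation gives $-\rho_\alpha x+s=\bar\mu\bar\alpha$. Thus $(x,\alpha)\mapsto(-\rho_\alpha x,\bar\alpha)$ is an involution of the set of pairs in question. As $S=-S$, the first claim follows.

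Any $\alpha\in\cG_{a\p}(x)$ lies in $\cH\p+\cH(x+s)=\cH\gamma$, say $\alpha=\beta\gamma$. From $x+s=\mu\beta\gamma$ we get $\rho_\gamma x+s=\gamma\mu\beta$, so $\beta\in\cG_a(\rho_\gamma x)$. Both sets have $24$ elements.
\end{proof}

Next we show that these rotations equidistribute for most $x$. Let $Y_q=SO(3)\times(\cH/q\cH)^*$, with its Haar probability measure. If $|\alpha|^2$ is coprime to $q$, we identify $\alpha\in\cH$ with $(\rho_\alpha,\alpha\bmod q)\in Y_q$. For $\Psi:Y_q\to\C$ and $a\in U_q$, let $\Psi^\flat(a)$ be the mean of $\Psi(\rho,\beta)$ over the set where $|\beta|^2\equiv a$. Let $\|\Psi\|$ be the largest of the $C^4$ norms of the functions $\Psi(\cdot,\beta)$. For odd squarefree $b$ coprime to $q$ define the Hecke operator
\[
\mathcal T_b\Psi(g)=\E_{\beta\in\cH,\,|\beta|^2=b}\,\Psi(\beta g).
\]
We use the Ramanujan bound in the form
\begin{equation}\label{raman}
\|\mathcal T_b\Psi\|_{L^2(Y_q)}\leq\|\Psi\|_{L^2(Y_q)}\prod_{\p\mid b}\frac{2\p^{1/2}}{\p+1}\qquad\text{whenever }\Psi^\flat=0.
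\end{equation}
This is Deligne's theorem \cite{Del}, transferred to the Hamilton quaternions by the Jacquet--Langlands correspondence; see \cite{Lub}. The condition $\Psi^\flat=0$ removes the one-dimensional automorphic representations, which factor through the norm.

\begin{lemma}\label{mixing}
Let $m\leq\la^{1/8}$ be a product of $k$ distinct primes of $\cP$, and let $(q,m)=1$. There is a function $\Delta\geq0$ on $S$ with $\E_{x\in S}\Delta(x)\lesssim q^4P^2(4/5)^k$ such that, for every $x\in S$ and every smooth $\Psi$ on $Y_q$,
\[
\Big|\E_{a\mid m}\Big(\E_{\alpha\in\cG_a(x)}\Psi(\alpha)-\Psi^\flat(a)\Big)\Big|\leq\Delta(x)\|\Psi\| .
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(\Psi_j)$ of $\{\Psi\in L^2(Y_q):\Psi^\flat=0\}$ consisting of eigenfunctions of the Laplacian of $SO(3)$, with eigenvalues $\mu_j\geq0$. As $SO(3)$ has dimension three, $\sum_j(1+\mu_j)^{-2}\lesssim q^4$. The operators $\mathcal T_b$ commute with the Laplacian. So Sobolev's inequality and \eqref{raman} give, for $b\mid m$,
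\[
\|\mathcal T_b\Psi_j\|_\infty\lesssim q^2(1+\mu_j)\prod_{\p\mid b}2P^{-1/2}.
\]

Put $X_{j,a}(x)=\E_{\alpha\in\cG_a(x)}\Psi_j(\alpha)$ and $X_j=\E_{a\mid m}X_{j,a}$. For the moment let $x$ be uniform in $\Sigma_\la(m)$. The ideals $\cH\p+\cH(x+s)$, $\p\mid m$, are then independent. Each is uniform among the $\p+1$ left ideals of norm $\p$, because conjugation by $GL_2(Z_\p)$ preserves $\Sigma_\la(\p)$ and permutes these ideals transitively.

Given $a,a'\mid m$, let $c=(a,a')$. Condition on $x$ modulo $c$ and fix $\gamma\in\cG_c(x)$. A random element of $\cG_a(x)$ is now $\beta\gamma$, with $\beta$ uniform among the elements of norm $a/c$. Thus $X_{j,a}$ and $X_{j,a'}$ have conditional means $\mathcal T_{a/c}\Psi_j(\gamma)$ and $\mathcal T_{a'/c}\Psi_j(\gamma)$, and they are conditionally independent. For random $a,a'$, each prime factor of $m$ divides $aa'/c^2$ with probability $1/2$, independently of the others. Therefore
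\[
\E_{x\in\Sigma_\la(m)}|X_j(x)|^2\lesssim q^4(1+\mu_j)^2\big(\tfrac12+P^{-1/2}\big)^k\leq q^4(1+\mu_j)^2(4/5)^{2k}.
\]

Define $\Delta^2=C\sum_j(1+\mu_j)^{-4}|X_j|^2$ with $C$ a large constant. The pointwise inequality follows on expanding $\Psi(\rho,\beta)-\Psi^\flat(|\beta|^2)$ in our basis and applying Cauchy--Schwarz. The bound for the mean of $\Delta$ follows from \eqref{transfer}, since $|\Sigma_\la(m)|=\prod_{\p\mid m}\p(\p+1)\lesssim m^2$.
\end{proof}

In Lemma \ref{mixing} the function $\Psi$ may be chosen after $x$. Our first application is to the major arcs.

\begin{lemma}\label{major}
Fix $C_0\geq1$ and put $H=\exp(C_0L^3)$. If $q\leq H$, $(\bfb,q)=1$ and $|\eta|\leq H/R$, then
\[
\om(\bfb/q+\eta)=F_\la(\bfb/q)\,\ds(R\eta)+O(H^{-1}).
\]
\end{lemma}

\begin{proof}
Choose $m$ coprime to $q$, with $k=O(L^3)$ prime factors, so that $\E\Delta\leq H^{-5}$ in Lemma \ref{mixing}. This is possible by \eqref{reg}, and $m=\exp(O(L^4))$. For $x\in S$ take $\Psi(\rho,\beta)=e(\eta\cdot\rho x)\,e(\bfb\cdot\rho_\beta x/q)$, where $\rho_\beta$ is computed modulo $q$. Then $\|\Psi\|\lesssim H^4$, and Lemmas \ref{invariance} and \ref{mixing} give
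\[
\om(\bfb/q+\eta)=\ds(R\eta)\,\E_{a\mid m}\,c_a+O(H^{-1}),\qquad c_a=\E_{x\in S}\,\E_{\beta\in\cH/q\cH,\,|\beta|^2\equiv a}\,e(\bfb\cdot\rho_\beta x/q).
\]
By Lemma \ref{invariance}, $c_a=c_{a\p}$ for every split prime $\p\nmid q$, whatever its size. The conductor of $\chi$ exceeds $q$, so by Dirichlet's theorem every class in $U_q$ contains a split prime. Hence $c_a$ is independent of $a$. It therefore equals the mean of $e(\bfb\cdot\rho_\beta x/q)$ over all $x\in S$ and $\beta\in(\cH/q\cH)^*$.

The distribution of $\rho_\beta x$ on $\Sigma_\la(q)$ is invariant under $(\cH/q\cH)^*$. It is also invariant under $\rho_{1+i}$, which preserves $\cH$ and $S$. These maps generate a transitive group. Indeed, for odd $\p$ a $\p$-adic solution is an integral matrix which is not scalar modulo $\p$, and so it is integrally conjugate to the companion matrix of $T^2+\la$. Any two $2$-adic solutions are conjugate in the $2$-adic division algebra, whose multiplicative group is generated by the units and $1+i$. The distribution is thus uniform, and $c_a=F_\la(\bfb/q)$.
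\end{proof}

\section{The minor arcs}

\begin{lemma}\label{minor}
There is an absolute constant $C_0\geq1$ with the following property. If $|\om(\xi)|\geq P^{-1/10}$, then $\xi=\bfb/q+\eta$ with $q\leq H$ and $|\eta|\leq H/R$, where $H=\exp(C_0L^3)$.
\end{lemma}

We may assume that $\xi\in[0,1)^3$. For $x\in S$ and $i=1,2,3$ write
\[
\xi_ix=y_i(x)+z_i(x),\qquad y_i(x)\in\Z^3,\quad z_i(x)\in[0,1)^3.
\]
The proof studies the lines $y_i(x)+\R x$. First we show that they occupy few residue classes modulo many primes. Then we deduce that many of them belong to a two-dimensional algebraic family. Finally we show that these lines pass through a common rational point, which forces $\xi_i$ to be nearly rational.

The first step adapts an idea of Host \cite{Host}; compare \cite{BLMV}. The second uses Siegel's lemma as in Walsh's work on the inverse sieve \cite{Walsh}. A related qualitative problem, for torsion points on CM elliptic curves, is treated by measure rigidity in \cite{Kh}.

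\begin{proof}[Proof of Lemma \ref{minor}]
\emph{Step 1: congruences.} Let $m$ be a product of $\lceil50L\rceil$ distinct primes of $\cP$, and let $\cP'$ consist of the other primes of $\cP$. Divide $S$ into at most $m^{12}$ \emph{cells} according to the residues of $x,y_1(x),y_2(x),y_3(x)$ modulo $m$.

Fix $\p\in\cP'$. Choose $x$ uniformly from $S$. Then choose $x'$ uniformly from the points of the same cell with $x'\equiv x\pmod\p$, and choose $\gamma$ uniformly from $\cG_\p(x)$. By Lemma \ref{invariance},
\[
\om(\xi)=\E_x\,\E_{a\mid m}\,\E_{\alpha\in\cG_{a\p}(x)}\,e(\xi\cdot\rho_\alpha x).
\]
The sets $\cG_{a\p}(x)$ depend only on the cell of $x$ and on $x$ modulo $\p$. Hence Cauchy--Schwarz and the second part of Lemma \ref{invariance} give
\begin{equation}\label{cs}
P^{-1/5}\leq\E_{x,x',\gamma}\ \E_{a\mid m}\,\E_{\beta\in\cG_a(\rho_\gamma x)}\,e\big(\xi\cdot\rho_\beta\rho_\gamma(x-x')\big).
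\end{equation}

Write $y_i(x)-y_i(x')=md_i$ and $z_i(x)-z_i(x')=w_i$, and put $u_i=\gamma d_i\bar\gamma$. Then $d_i,u_i\in\Z^3$ and $|w_i|\leq2$. Since $\xi\cdot\rho v=\sum_i(\rho(\xi_iv))_i$ for any matrix $\rho$ and vector $v$, the exponential in \eqref{cs} is the value at $\beta$ of the function
\[
\Psi(\rho,\beta)=e\Big(\sum_i(\rho\rho_\gamma w_i)_i\Big)\,e\Big(\frac{m|\beta|^{-2}\mathcal Q(\beta)}{\p}\Big),\qquad\mathcal Q(\beta)=\sum_i(\beta u_i\bar\beta)_i,
\]
on $Y_\p$. Here $|\beta|^{-2}$ is an inverse modulo $\p$. Clearly $\|\Psi\|\lesssim1$.

Suppose that some $u_i$ is nonzero modulo $\p$. The nine matrix entries of $v\mapsto\beta v\bar\beta$, together with $|\beta|^2$, form a basis for the quadratic forms in four variables over $Z_\p$. So for $c\in U_\p$ the form $c\mathcal Q+t|\beta|^2$ is nonzero for every $t\in Z_\p$, and it is nondegenerate for all but at most four $t$. Its Gauss sum has size $\p^2$ in the nondegenerate case and at most $\p^{7/2}$ otherwise. Detecting the condition $|\beta|^2\equiv a$ by an average over $t$, we get $\sum_{|\beta|^2\equiv a}e(c\mathcal Q(\beta)/\p)\lesssim\p^{5/2}$. This sum has $\p^3-\p$ terms, so $\Psi^\flat=O(P^{-1/2})$.

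Apply Lemma \ref{mixing} with $q=\p$ at the point $\rho_\gamma x$. This point is uniform in $S$, and $\E\Delta\lesssim P^{-1}$ by the choice of $m$. So the triples $(x,x',\gamma)$ for which some $u_i$ is nonzero modulo $\p$ contribute $O(P^{-1/2})$ to \eqref{cs}. Consequently all three $u_i$ vanish modulo $\p$ with probability at least $\theta:=P^{-1/5}/2$.

From now on fix $i$, and put
\[
v(x)=x\times y_i(x),\qquad\Theta(x)=(x\times v(x))_1+\sqrt{-\la}\;v(x)_1\in\Z[\sqrt{-\la}].
\]
Reduce $\Z[\sqrt{-\la}]$ to $Z_\p$ by sending $\sqrt{-\la}$ to $s$. Write $x\sim_\p x'$ if $(x,\Theta(x))$ and $(x',\Theta(x'))$ have the same reduction. As $s+x\in\cH\gamma$ and $s-x\in\bar\gamma\cH$, the congruence $u_i\equiv0$ implies that
\[
0\equiv(s+x)d_i(s-x)\equiv2\big(x\times(x\times d_i)+s\,x\times d_i\big)\pmod\p .
\]
Together with $x\equiv x'$ this gives $x\sim_\p x'$. Thus $x\sim_\p x'$ with probability at least $\theta$.

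\medskip
\emph{Step 2: a polynomial relation.} Within the cell of $x$, let $\nu_\p(x)$ be the proportion of points $x'$ with $x'\sim_\p x$, and let $\nu'_\p(x)$ be the proportion with $x'\equiv x\pmod\p$. Step 1 says that $\E_x\,\nu_\p/\nu'_\p\geq\theta$. We also have $\nu_\p\leq\nu'_\p$ and $\E_x\,1/\nu'_\p\leq|\Sigma_\la(\p)|\leq5P^2$. Call the pair $(x,\p)$ \emph{good} if $\nu_\p(x)\geq\theta/(10P^2)$. For each $\p\in\cP'$ the points $x$ giving good pairs then have density at least $\theta/2$. So there is a cell $\mathcal C$, of density at least $\theta m^{-12}/4$, such that a proportion at least $\theta/4$ of $\mathcal C\times\cP'$ is good.

Sample $J=\lceil10P^2/\theta\rceil$ points of $\mathcal C$ independently. Say that $(x,\p)$ is \emph{matched} if $x\sim_\p x'$ for some sample point $x'$. A good pair is matched with probability at least $1/2$. We can therefore fix a sample for which a proportion at least $\theta/8$ of $\mathcal C\times\cP'$ is matched. Then there is a set $S_1\subset\mathcal C$, with $|S_1|\geq\theta|\mathcal C|/16$, each point of which is matched at $\theta|\cP'|/16$ or more primes. By \eqref{reg} the product of these primes is at least $\exp(cP^{4/5})$, with $c>0$ absolute.

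Let $D=\lceil(4J)^{1/3}\rceil\asymp P^{11/15}$. We look for $\Phi\in\Z[X_1,X_2,T]$, of degree less than $D$ in each variable, such that
\begin{equation}\label{rel}
\Phi(x_1,x_2,\Theta(x))=0
\end{equation}
at all sample points. This is a system of $2J$ linear equations in at least $4J$ unknowns, with integer coefficients of size $\la^{O(D)}$. Siegel's lemma gives a nonzero solution with coefficients of size $\la^{O(D)}$.

For $x\in S_1$ the integer $|\Phi(x_1,x_2,\Theta(x))|^2$ is divisible by every prime at which $x$ is matched. Its size is at most $\la^{O(D)}=\exp(O(P^{11/15}L^5))$, so it is zero. Hence \eqref{rel} holds throughout $S_1$, a set of density $\exp(-O(L^2))$.

\medskip
\emph{Step 3: a surface with many symmetries.} Regard $\Phi$ as a polynomial in $T$, and remove from $S_1$ the zeros of its leading coefficient. By Lemma \ref{linnik} at least half of $S_1$ remains. Let $\mathcal W\subset\C^6$ be the set of $(x,v)$ satisfying the four equations
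\[
x\cdot x=\la,\qquad x\cdot v=0,\qquad\Phi\big(x_1,x_2,(x\times v)_1\pm\sqrt{-\la}\,v_1\big)=0.
\]
By \eqref{rel} and its complex conjugate, $\mathcal W$ contains $(x,v(x))$ for $x\in S_1$. The fibre of $\mathcal W$ over each $x\in S_1$ is finite. Indeed, the equations leave finitely many values for $v_1$ and $(x\times v)_1$. These determine $v$, since $x\cdot v=0$ and $x_2^2+x_3^2\neq0$, the number $\la$ not being a square.

By B\'ezout's inequality the degrees of the irreducible components of $\mathcal W$ sum to $O(D^2)$, which is less than $P^2$. So one component $V$ contains $(x,v(x))$ for all $x$ in a set $S_2\subset S_1$ of density at least $\delta=\exp(-CL^2)$, where $C\geq1$ is absolute. Since $V$ has a finite nonempty fibre over the complex sphere, $\dim V\leq2$.

An algebraic set of dimension at most one and degree at most $P^4$ projects into a curve of degree at most $P^4$ in the $(x_1,x_2)$-plane. By Lemma \ref{linnik},
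\begin{equation}\label{curves}
\text{such a set contains $(x,v(x))$ for a set of $x\in S$ of density at most $\la^{-1/20}$.}
\end{equation}
In particular $\dim V=2$.

A rigid motion $g:y\mapsto\rho y+t$ of $\R^3$, with $\rho\in SO(3)$, acts linearly on $\C^6$ by
\[
g(x,v)=(\rho x,\ \rho v+\rho x\times t).
\]
This is its action on lines in Pl\"ucker coordinates. Let $\Gamma$ be the group of motions which preserve $V$.

Let $m_1$ be a product of $O(L^2)$ primes of $\cP$ for which Lemma \ref{mixing}, with $q=1$, gives $\E\Delta\leq\delta^{12}$. Then $m_1=\exp(O(L^3))$. Call a motion \emph{small} if all entries of $\rho$ and $t$ lie in $m_1^{-2}\Z\cap[-4,4]$. There are $\la^{o(1)}$ small motions. We claim that the rotation parts of the small elements of $\Gamma$ generate a dense subgroup of $SO(3)$.

Choose $x\in S$ uniformly. Choose $a\mid m_1$ and $\alpha\in\cG_a(x)$ uniformly, and independently choose $a'$ and $\alpha'\in\cG_{a'}(x)$ in the same way. Put $u=\rho_{\alpha'}x$ and $\rho=\rho_\alpha\rho_{\alpha'}^{-1}$. By Lemma \ref{invariance} the point $u$ is uniform in $S$, and by Cauchy--Schwarz both $u$ and $\rho u$ lie in $S_2$ with probability at least $\delta^2$. Let $g$ be the motion with rotation part $\rho$ and translation part
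\[
t=y_i(\rho u)-\rho y_i(u)=\rho z_i(u)-z_i(\rho u).
\]
It is small, and it sends $(u,v(u))$ to $(\rho u,v(\rho u))$. So if $u,\rho u\in S_2$, then $(u,v(u))\in V\cap g^{-1}V$.

For a fixed $g\notin\Gamma$ the set $V\cap g^{-1}V$ has dimension at most one and degree at most $P^4$. Apply \eqref{curves} and sum over all small $g\notin\Gamma$. We find that our random motion belongs to $\Gamma$ with probability at least $\delta^2-\la^{-1/20+o(1)}\geq\delta^2/2$.

On the other hand, a proper closed subgroup $K$ of $SO(3)$ either has order at most $60$ or lies in a conjugate of $O(2)$. Its $\delta^2$-neighbourhood has measure $O(\delta^4)$. So there is a smooth $\Psi\geq1_K$ with mean $O(\delta^4)$ and $\|\Psi\|\lesssim\delta^{-8}$. Lemma \ref{mixing}, applied to $\Psi(\,\cdot\,\rho_{\alpha'}^{-1})$ for each $x$ and $\alpha'$, shows that $\rho\in K$ with probability $O(\delta^4)$. This proves the claim.

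\medskip
\emph{Step 4: the common point.} The group $\Gamma$ contains no translation by a vector $t\neq0$. Otherwise, take $x\in S_2$ not parallel to $t$; the fibre of $V$ over $x$ would contain $v(x)+j\,x\times t$ for all $j\in\Z$. Hence $\Gamma\to SO(3)$ is injective.

Being real algebraic, $\Gamma$ has finitely many connected components. By Step 3 the image of its identity component is then a dense connected Lie subgroup of $SO(3)$. Proper connected Lie subgroups of $SO(3)$ are trivial or circles, so $\Gamma\to SO(3)$ is an isomorphism. Thus $\Gamma$ is compact, it fixes a point $c\in\R^3$, and it consists of all rotations about $c$.

Take $x\in S_2$. The rotations about the axis $c+\R x$ preserve the finite fibre of $V$ over $x$. They act on it by rotating the vector $v-x\times c$, which is orthogonal to $x$. Hence $v(x)=x\times c$. In other words
\[
y_i(x)-c=\varrho\,x\qquad\text{for some }\varrho\in\R.
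\]

By Step 3 there are two small elements of $\Gamma$ whose rotation parts are nontrivial and have different axes. The point $c$ is their only common fixed point. By Cramer's rule $|c|\lesssim m_1^6$, and $q_ic\in\Z^3$ for some positive integer $q_i\lesssim m_1^6$. The vector $x$ is primitive because $\la$ is squarefree, so $q_i\varrho\in\Z$. Finally $(\xi_i-\varrho)x=z_i(x)+c$, and so $|\xi_i-\varrho|\lesssim m_1^6/R$. This holds for each $i$, and the lemma follows with $q=q_1q_2q_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each $h$ at most one term of $M_{\la,h}(\xi)$ is nonzero. By Lemma \ref{local} it is $O(2^{-h/3}(1+R|\xi-\bfb/q|)^{-1})$. Thus $E_\la=O(1)$, and we may assume that $\la$ is large, hence regular. Take $H$ from Lemma \ref{minor}. The terms with $q>H$ or $|\xi-\bfb/q|>H/R$ contribute $O(H^{-1/3})$ in total.

Since $H=\la^{o(1)}$, at most one reduced fraction has $q\leq H$ and $|\xi-\bfb/q|\leq H/R$. If there is none, Lemma \ref{minor} gives $|\om(\xi)|<P^{-1/10}$. If there is one, its cutoff equals $1$ at $\xi$, because $W_h=\exp(O(L^{9/2}))=\la^{o(1)}$. Lemma \ref{major} then applies.
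\end{proof}

\section{Lower bounds}

If $A_*$ is bounded on $\ell^p$, then $\E|A_*f|^p\lesssim\E|f|^p$ for all periodic $f$, uniformly in the period. To see this, take finitely many radii at a time and restrict $f$ to large cubes.

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
These are the usual tests; compare \cite{CH,Hu2,SWW}. Suppose that $A_*$ is bounded on $\ell^p$. If $f$ is an indicator function and $A_\la f$ is supported on a set at most $K$ times as large as the support of $f$, then H\"older's inequality gives $\|A_\la f\|_p^p\geq K^{1-p}\|f\|_p^p$. So at most $O(K^{p-1})$ such averages can have pairwise disjoint supports.

First take $f=1_{q\Z^3}$, viewed on $Z_q^3$. Then $A_\la f$ is supported in $\Sigma_\la(q)$, so $K\lesssim q^{2+\eps}$, and incongruent $\la$ give disjoint supports. Hence $\kappa\leq2(p-1)$.

Next let $f$ be the indicator of $\{x\in\Z^3:|x|\leq\delta R/2\}$. For radii in $[R,2R]$ we have $K\lesssim\delta^{-2}$, and radii more than $\delta R$ apart give disjoint supports. Hence $\kappa_\infty\leq2(p-1)$.
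\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Let $\mathcal K_\p=\{1,\dots,\lfloor\p^\kappa\rfloor\}$, and view $\prod_\p\mathcal K_\p$ as a set of units of the profinite integers. Choose a sequence $(t_l)_{l\geq2}$ in this product in which every choice of finitely many coordinates occurs infinitely often. By Dirichlet's theorem there is a lacunary sequence of primes $\la_l\equiv t_l\pmod{2^l!}$, and by Lemma \ref{regular} they may be taken regular. They are all $1$ modulo $8$. We have $N(q)\leq q^\kappa+\log_2q$ and $N(\p)\geq\lfloor\p^\kappa\rfloor$, so this sequence has the required value of $\kappa$.

Consider the $J\asymp X/\log X$ primes $\p\in[X,2X]$. The set $\mathcal D_\p=\{x\in Z_\p^3:|x|^2\in\mathcal K_\p\}$ has density $\asymp X^{\kappa-1}$. A random choice gives a set $\mathcal Y_\p\subset Z_\p^3$ of at most $X^{1-\kappa}$ points such that $\mathcal Y_\p+\mathcal D_\p$ has density $\gtrsim1$. Let $f(x)=\sum_\p1_{\mathcal Y_\p}(x\bmod\p)$. For $p\leq2$, independence gives $\E f^p\leq\E f^2\lesssim JX^{-2-\kappa}$.

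By Lemma \ref{major}, the points of the sphere $|x|^2=\la_l$ equidistribute in $\Sigma_{\la_l}(\p)$ as $l\to\infty$. Along subsequences, the residues of $\la_l$ at our $J$ primes can be prescribed independently within the sets $\mathcal K_\p$. Therefore
\[
A_*f(x)\geq\sum_\p\max_{t\in\mathcal K_\p}\ \E_{y\in Z_\p^3,\,|y|^2=t}\,1_{\mathcal Y_\p}(x-y)\gtrsim X^{-2}\sum_\p1_{\mathcal Y_\p+\mathcal D_\p}(x).
\]
It follows that $\E|A_*f|^p\gtrsim(JX^{-2})^p$. The ratio $\E|A_*f|^p/\E f^p$ is at least $X^{1+\kappa-p-o(1)}$, which is unbounded when $p<1+\kappa$.
\end{proof}

\section{Further remarks}

Our estimates also give a three-dimensional counterpart, along sparse sets, of Magyar's pointwise ergodic theorem \cite{Mag02}.

\begin{thm}\label{thm3}
Let $\Lambda\subset\cN$ be infinite with $\kappa<1$. Let $T$ be a measure preserving action of $\Z^3$ on a probability space such that each subgroup $q\Z^3$ acts ergodically. If $f\in L^p$ with $p>1+\max(\kappa,\kappa_\infty/2)$, then almost everywhere
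\[
\frac1{r(\la)}\sum_{|x|^2=\la}f\circ T^x\longrightarrow\int f\qquad(\la\to\infty,\ \la\in\Lambda).
\]
\end{thm}

\begin{proof}
Calder\'on's transference principle carries our maximal inequalities over to the action. So it suffices to treat $f\in L^2$ with mean zero. Let multipliers act through the spectral theorem. By hypothesis the spectral measure of $f$ has no rational atoms.

Fix $h$. We can approximate $f$ in $L^2$ by functions $f'$ whose spectrum has positive distance from the fractions with denominator in $I_h$. For these $\|M_{\la,h}f'\|_2=O(\la^{-1/2})$, which is summable over $\Lambda$ by \eqref{count}. The maximal inequality \eqref{sample} now shows that $M_{\la,h}f\to0$ almost everywhere. By \eqref{interp} the sum $\sum_h\sup_\la|M_{\la,h}f|$ is finite almost everywhere, so $\sum_hM_{\la,h}f\to0$. Finally $\sum_{\la\in\Lambda}\|E_\la f\|_2<\infty$ by Theorem \ref{thm2} and \eqref{count}.
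\end{proof}

The dimension cannot be lowered further.

\begin{thm}\label{thm4}
Let $n=2$ and let $\Lambda$ be any infinite set of sums of two squares. Then $A_*$ is unbounded on $\ell^p(\Z^2)$ for every $p<\infty$.
\end{thm}

\begin{proof}
Identify $\Z^2$ with $\Z[i]$, and let $\p^k$ be the largest prime power dividing $\la$. By unique factorization and symmetry under conjugation, at least half of the points with $|x|^2=\la$ have a common divisor $d$ with $|d|\geq\p^{k/4}$. This bound tends to infinity with $\la$.

Let $J\geq5$ be prime. Choose $\la_1,\dots,\la_J\in\Lambda$, with radii $R_j$ and divisors $d_j$, such that $|d_{j+1}|>200(R_1+\dots+R_j)$. Let $\mathcal B$ be the set of sums $y=y_1+\dots+y_J$ with $d_j\mid y_j$ and $|y_j|\leq100R_j$. These representations are unique, so we may define
\[
\Phi(y)=\sum_jj\,\lfloor4\operatorname{Re}(y_j)/R_j\rfloor\bmod J,\qquad f_c=1_{\{y\in\mathcal B:\,\Phi(y)=c\}}\quad(c\in Z_J).
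\]

For each $j$, at least half of the points $y\in\mathcal B$ have $|y_j|\leq99R_j$. At least one eighth of the points $x$ on the $j$th circle satisfy $d_j\mid x$ and $\operatorname{Re}x\leq-R_j/\sqrt2$. For such $y$ and $x$ we have $y-x\in\mathcal B$ and $\Phi(y-x)-\Phi(y)\in\{2j,3j,4j\}$. So $A_{\la_j}f_c(y)\geq1/24$ for some $c\in\Phi(y)+\{2j,3j,4j\}$. For a given $y$, each $c$ arises from at most three values of $j$. Hence
\[
\sum_c\|A_*f_c\|_{\ell^p}^p\geq24^{-p}\,\frac J6\,|\mathcal B|=24^{-p}\,\frac J6\sum_c\|f_c\|_{\ell^p}^p,
\]
and $J$ is arbitrarily large.
\end{proof}

Some questions remain. When $\kappa_\infty<2\kappa$, Theorem \ref{thm1} does not determine the critical exponent of every individual set. We have also not treated radii with square factors, for which imprimitive points and unary theta series alter the local factors $F_\la$. Finally, one expects the error in Theorem \ref{thm2} to be a negative power of $\la$. The saving in Lemma \ref{mixing} is limited by the number of divisors of $m$, so this would need a different argument.

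\end{document}
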